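\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Dfn}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}
\addtocounter{section}{-1}

\def\cc{{\mathcal C}}
\def\ch{{\mathcal H}}
\def\cl{{\mathcal L}}
\def\co{{\mathcal O}}
\def\cu{{\mathcal U}}
\def\br{{\mathbb R}}
\def\bs{{\mathbb S}}
\def\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\St}{St}

\begin{document}

\title[Geodesic metrics of least dimension]
{Geodesic metrics of least dimension\\ on Peano continua without local cut points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every $n$-dimensional Peano continuum without local cut points carries a geodesic metric whose Hausdorff dimension and lower box dimension are equal to $n$, and that such metrics are dense among all its geodesic metrics. The proof rests on a monotone form of Alexandroff's approximation theorem: such a continuum can be mapped onto polyhedra of dimension at most $n$ with connected and arbitrarily small fibers. The assumption cannot be dropped. We give a locally connected plane curve, with only countably many local cut points, on which every geodesic metric has infinite Hausdorff dimension.
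\end{abstract}

\maketitle

\section{Introduction}

\noindent Take a compact metrizable space $X$ of covering dimension $n$. Each metric which induces the topology gives $X$ a Hausdorff dimension, and Edward Szpilrajn \cite{Sz} showed that the least value obtained in this way is exactly $n$. Lev Pontrjagin and Lev Schnirelmann \cite{PS} had earlier found the corresponding description of $n$ by the lower box dimension. A topological invariant can thus be read off from a well chosen metric.

A second classical theorem supplies metrics which are well chosen in another sense. Karl Menger \cite{Me} asked whether every Peano continuum has a convex, or {\em geodesic}, metric, in which the distance between two points is the length of a curve joining them. The affirmative answer is due to R. H. Bing \cite{Bi1} and Edwin Moise \cite{Moi}.

The question treated here is whether one metric can serve both purposes: {\em does an $n$-dimensional Peano continuum have a geodesic metric of Hausdorff dimension $n$?} Neither of the two constructions decides this. Metrics of small dimension come from maps with small fibers into $n$-dimensional polyhedra, which exist by a theorem of Paul Alexandroff \cite{Al}. The preimage of a small ball under such a map may have any number of components, whereas the balls of a geodesic metric are connected. Bing's construction uses connected sets throughout, but it does not bound their number.

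Some related results are known. Samuel Eilenberg and Orville Harrold \cite{EH} characterized the continua which can be given finite length. Taras Banakh and Murat Tuncali \cite{BT} studied the least exponent, over all metrics, at which the number of connected sets of diameter $\delta$ needed to cover a Peano continuum grows as $\delta\to0$. (See also \cite{BMNS}.) They showed that it is $n$ for the $n$-dimensional Menger cube, and that it takes every value in $[1,\infty]$ on plane continua. These examples bound the {\em upper box} dimension of geodesic metrics from below, which does not by itself restrict the Hausdorff dimension. On the topological side, Lex Oversteegen and Janusz Prajs \cite{OP} proved that every locally connected curve has confluent maps with small fibers onto graphs, but the fibers of a confluent map need not be connected. To our knowledge, the question above has not been answered before, even for curves.

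\smallskip
We show that the answer is affirmative in the absence of local cut points, and negative in general. In (i) and (ii) below, $X$ is a Peano continuum of finite dimension $n$ without local cut points.

\begin{itemize}
\item[(i)] For every $\eps>0$ there is a map of $X$ onto a polyhedron of dimension at most $n$ whose fibers are {\em connected} and have diameter less than $\eps$ (Theorem \ref{monotone}).
\item[(ii)] There is a {\em geodesic} metric on $X$ whose Hausdorff and lower box dimensions are both $n$. Every geodesic metric on $X$ is a uniform limit of such metrics (Theorem \ref{main}).
\item[(iii)] There is a one-dimensional Peano continuum in the plane, with countably many local cut points, which has {\em infinite} Hausdorff dimension in every geodesic metric (Theorem \ref{example}).
\end{itemize}

\noindent No homogeneity, local contractibility or general position property is assumed. The results apply, for instance, to the Sierpi\'nski carpet, to the Pontryagin surfaces and to any finite-dimensional product of two Peano continua.

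To make the fibers of a map connected, one has to lead connected sets past one another. This cannot be done in a planar region, and in a general continuum the planar and non-planar regions may be mixed at all scales. Our main tool is a splitting property of those pieces of $X$ which contain uncountably many non-planar points. It allows us to imitate inside $X$ the bisection of an edge of a simplicial complex, and it is inherited by the new pieces. The use of non-planarity to remove crossings goes back to the work of R. D. Anderson on the Menger curve \cite{An}. For manifolds of dimension at least three, where arcs can always be separated, monotone maps onto prescribed polyhedra were constructed by Lyudmila Keldysh \cite{Ke} and John Walsh \cite{Wa}.

Section 1 collects the classical theorems that we need, and Section 2 contains two lemmas on finite covers. The splitting property is proved in Section 3 and is used in Section 4 to construct monotone maps. In Section 5 we turn the planar part of $X$ into a surface, and in Section 6 the two parts are put together. Geodesic metrics are constructed in Section 7, and the example is given in Section 8. Section 9 lists some questions which remain.

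\section{Notation and preliminaries}

\noindent A {\em Peano continuum} is a compact, connected, locally connected metrizable space with more than one point. Its connected open subsets are arcwise connected. A continuum which has finite covers by arbitrarily small connected sets is locally connected. A metric is called {\em geodesic} if it induces the topology and any two points are joined by an isometric copy of an interval. Unless another metric is named, distances refer to a fixed geodesic metric $\rho$, which exists by \cite{Bi1,Bi3}. The interior and the frontier of a set $A$ are denoted by $A^\circ$ and $\Fr A$.

Maps are continuous and polyhedra are compact. A map between compact spaces is {\em monotone} if it is onto and has connected fibers. The preimage of every connected set is then connected. An {\em $\eps$-map} is a map whose fibers have diameter less than $\eps$. A cover has {\em order} at most $n+1$ if no point lies in more than $n+1$ members, and $\dim X\le n$ means that there are finite open covers of this order with arbitrarily small mesh. If $\nu_d(\delta)$ is the least number of open $\delta$-balls needed to cover the compact metric space $(X,d)$, then
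\begin{equation}\label{dims}
\dim X\le\dim_H(X,d)\le\underline{\dim}_B(X,d):=\liminf_{\delta\to0}\frac{\log\nu_d(\delta)}{\log(1/\delta)} .
\end{equation}
The first inequality is Szpilrajn's. We refer to \cite{HW} for dimension theory, to \cite{Ku,Wh} for continua and to \cite{RS} for piecewise linear topology.

\begin{Dfn}
A closed subset $J$ of a Peano continuum is {\bf thin} if $U\setminus J$ is nonempty and connected for every nonempty connected open set $U$. A point $x$ is a {\bf local cut point} if $\{x\}$ is not thin.
\end{Dfn}

Thin sets are nowhere dense. Finite unions and closed subsets of thin sets are thin. Thinness can be checked locally.

\begin{Lemma}\label{local}
Let $J$ be closed and nowhere dense. Suppose that every neighborhood $N$ of a point $x\in J$ contains a neighborhood $N'$ of $x$ such that $N'\setminus J$ lies in a connected subset of $N\setminus J$. Then $J$ is thin.
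\end{Lemma}

\begin{proof}
Let $U$ be connected and open, and suppose that $U\setminus J$ is the union of two disjoint nonempty open sets. Their closures cover $U$, so they have a common point $x\in U$, which must belong to $J$. The hypothesis fails at $x$ for $N=U$.
\end{proof}

\begin{Dfn}
A point is {\bf planar} if it has a neighborhood which embeds in the sphere $\bs^2$. It is {\bf rich} if each of its neighborhoods contains uncountably many non-planar points.
\end{Dfn}

The non-planar points form a closed set, and all but countably many of them are rich. Hence every neighborhood of a rich point contains infinitely many rich points.

A {\em Kuratowski graph} is a homeomorphic copy of $K_5$ or $K_{3,3}$. A family of sets is {\em null} if, for each $\delta>0$, only finitely many members have diameter greater than $\delta$. Collapsing the members of a null family of disjoint closed sets in a compact metric space gives a compact metrizable space. We will use the following classical results.

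\begin{Thm}\label{classical}
Let $A$ be a Peano continuum without cut points.
\begin{itemize}
\item[(i)] Any two points of $A$ lie on a simple closed curve in $A$ \cite[Ch.~IV]{Wh}.
\item[(ii)] If $A$ contains no Kuratowski graph, it embeds in $\bs^2$ \cite{Cl}.
\item[(iii)] If $A\subset\bs^2$, the components of $\bs^2\setminus A$ form a null family, and each is bounded by a simple closed curve \cite[\S61.II]{Ku}.
\end{itemize}
Furthermore:
\begin{itemize}
\item[(iv)] Collapsing the members of a null family of disjoint arcs and closed discs in $\bs^2$ gives a sphere \cite{Moo}.
\item[(v)] Under any map of $K_5$ or $K_{3,3}$ into $\bs^2$, some two disjoint edges have intersecting images \cite{vK}.
\end{itemize}
\end{Thm}

We also need two results on finite graphs. A set of vertices is called connected if it induces a connected subgraph. The first result is the existence of $st$-numberings \cite{LEC}. The second is part of the two paths theorem \cite{Se,Th}.

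\begin{Thm}\label{graphs}
\begin{itemize}
\item[(i)] Let $s\ne t$ be vertices of a $2$-connected graph. Its vertices can be ordered, with $s$ first and $t$ last, so that all initial and all final segments are connected.
\item[(ii)] Let $a_1,a_2,b_1,b_2$ be distinct vertices of a graph in which every path from $a_1$ to $a_2$ meets every path from $b_1$ to $b_2$. Then there are pairwise disjoint and pairwise non-adjacent sets of vertices $Q_1,\dots,Q_m$, $m\ge0$, which avoid the four given vertices and have at most three outside neighbors each, with the following property. If each $Q_i$ is deleted and its neighbors are made pairwise adjacent, the resulting graph is planar.
\end{itemize}
\end{Thm}

\section{The graph of a closed cover}

\noindent Let $\cc$ be a finite cover of a compact metric space by nonempty closed sets. The {\em graph} of $\cc$ has the members of $\cc$ as vertices, two being adjacent when they meet. The {\em shadow} $\cc[T]$ of a set $T$ consists of the members which meet $T$. The shadow of a continuum is connected, and disjoint closed sets have disjoint shadows once the mesh of $\cc$ is small. We first use this to copy a finite graph into the graph of a cover.

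\begin{Lemma}\label{shadow}
Let $\pi:X\to X'$ be a monotone map of compact metric spaces, and let $H\subset X'$ be a finite graph without loops or multiple edges. For a vertex $s$, let $H_s$ be the union of $s$ and the edges at $s$. If a cover $\cc$ of $X$ has sufficiently small mesh, its graph contains disjoint connected sets $M_s$ such that
\[
\cc[\pi^{-1}(s)]\subset M_s\subset\cc[\pi^{-1}(H_s)]
\]
and $M_s$ is adjacent to $M_t$ whenever $st$ is an edge of $H$.
\end{Lemma}

\begin{proof}
Cut each edge $e$ into three arcs. Let $I_e$ be the middle one, and let $I_s$ be the union of $s$ and the end arcs at $s$. The shadows of the preimages of these continua are connected. For small mesh, two of the shadows meet exactly when the continua do. For each edge $e=st$, take a shortest path in the shadow belonging to $I_e$ from the shadow belonging to $I_s$ to the one belonging to $I_t$, and add its inner vertices to one of the latter two. This gives the sets $M_s$.
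\end{proof}

Disjoint nonempty connected sets in a connected graph can always be enlarged to a partition into connected sets, by adding one adjacent vertex at a time. The next lemma does this without letting the sets wander far.

\begin{Lemma}\label{growth}
Let $T_1,\dots,T_r$ be disjoint continua in a compact metric space. Suppose that every point lies in a continuum of diameter at most $\theta$ which meets $\bigcup T_i$. If a cover $\cc$ has sufficiently small mesh, it has a partition into connected sets $L_i\supset\cc[T_i]$ such that every point of every member of $L_i$ is within $2^{r+1}\theta$ of $T_i$.
\end{Lemma}

\begin{proof}
We first prove a statement about a finite graph $\Gamma$ with a pseudometric on its vertices. Call a path {\em short} if its vertex set has diameter at most $\kappa$. Let $M_1,\dots,M_r$ be disjoint nonempty connected sets, and suppose that every vertex is joined to $M=\bigcup M_i$ by a short path. We claim that $\Gamma$ has a partition into connected sets $L_i\supset M_i$ with every vertex of $L_i$ within $2^{r-1}\kappa$ of $M_i$.

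This is clear for $r=1$. Let $r>1$, and let $B$ be the set of vertices from which a short path leads to $M\setminus M_r$ without meeting $M_r$. These paths stay in $B$. By induction, $B$ has a partition into connected sets $L_i'\supset M_i$, $i<r$, with $L_i'$ within $2^{r-2}\kappa$ of $M_i$. Let $L_r$ be the component of $\Gamma\setminus B$ which contains $M_r$. Every vertex outside $B$ has a short path to $M_r$, so $L_r$ is within $\kappa$ of $M_r$. If the vertex is not in $L_r$, this path meets $B$ before it meets $L_r$. We can therefore apply the induction hypothesis again, to the graph $\Gamma\setminus L_r$ and the sets $L'_1,\dots,L'_{r-1}$. The claim follows.

Now let the mesh of $\cc$ be at most $\theta/2$ and so small that the sets $M_i=\cc[T_i]$ are disjoint. Measure distances between members of $\cc$ by choosing one point in each. The claim applies with $\kappa=2\theta$, and it gives the bound $2^r\theta+\theta\le2^{r+1}\theta$.
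\end{proof}

\section{Splitting a block}

\noindent A set is {\em uniformly locally connected} if for each $\eps>0$ there is a $\delta>0$ such that any two of its points at distance less than $\delta$ lie in a connected subset of diameter less than $\eps$. A {\em brick partition} of $X$ is a finite family of disjoint nonempty connected open sets with dense union, each equal to the interior of its closure, such that $(\overline U\cup\overline V)^\circ$ is uniformly locally connected for any members $U$ and $V$, equal or not. Bing proved that every Peano continuum has a sequence of brick partitions, each refining the preceding one, with mesh tending to zero \cite{Bi2,Bi3}. We fix such a sequence. In this section and the next, $X$ is a Peano continuum without local cut points.

\begin{Dfn}
The closures of the members of the $k$-th partition are the {\bf bricks} of level $k$. A {\bf block} is a nonempty connected union of bricks of one level. It is {\bf rich} if its interior contains a rich point. Two blocks {\bf overlap} if their interiors meet. A {\bf splitting} of a block $A$ is a representation $A=A'\cup A''$ by two blocks which do not overlap.
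\end{Dfn}

For all large $k$, a block $A$ is a union of bricks of level $k$, and $A^\circ$ is the complement of the union of the other bricks of that level. We write $\Gamma_k(A)$ for the graph of this cover of $A$. It is connected, so two non-overlapping blocks in $A$ can be enlarged to a splitting of $A$. By taking shadows, we see that for any disjoint continua $T',T''\subset A$ there is a splitting with $A'\cap T''=A''\cap T'=\emptyset$.

\begin{Lemma}\label{blocks}
Let $A$ be a block.
\begin{itemize}
\item[(i)] $A$ is a Peano continuum without local cut points, and $\Fr A$ is thin in $A$. If $J$ is thin in $X$, then $J\cap A$ is thin in $A$.
\item[(ii)] Each $x\in A$ is joined to any point of $A^\circ$ by a path in $A^\circ\cup\{x\}$.
\item[(iii)] Let $A'$ be a block which meets $A$ but does not overlap it, and let $J$ be thin in $X$. Then $(A\cap A')\setminus J$ has infinitely many points in the interior of $A\cup A'$.
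\end{itemize}
\end{Lemma}

\begin{proof}
The block is a finite union of arbitrarily small continua, so it is locally connected. Two nearby points of $A^\circ$ can be moved slightly, along small arcs in $A^\circ$, into the interiors of bricks $b,b'\subset A$ of a fixed level. They can then be joined by a small connected subset of $(b\cup b')^\circ$. Thus $A^\circ$ is uniformly locally connected. It is dense in $A$, so $\Fr A$ is thin in $A$ by Lemma \ref{local}. If $U$ is connected and open in $A$, then $(U\cap A^\circ)\setminus J$ is connected and dense in $U$. This proves (i), since $J$ may be a point.

For (ii), choose a sequence in $A^\circ$ converging to $x$, and join consecutive terms by arcs in $A^\circ$ whose diameters tend to zero. For (iii), let $S$ be the set of points in question. If $S$ were finite, then $(A\cup A')^\circ\setminus(J\cup S)$ would be connected by (i). But $A$ and $A'$ divide this set into two disjoint, nonempty, relatively closed parts.
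\end{proof}

We prove the splitting property in three steps. A single non-planar point is enough to remove one crossing.

\begin{Lemma}\label{twolink}
Let $W$ be a block with a non-planar point in its interior, and let $a_1,a_2,b_1,b_2$ be distinct points of $W$. There is a splitting $W=W'\cup W''$ with $a_1,a_2\in W'$ and $b_1,b_2\in W''$.
\end{Lemma}

\begin{proof}
By Theorem \ref{classical}(ii), $W$ contains a Kuratowski graph. By Lemma \ref{shadow}, we can fix $k$ such that $\Gamma_k(W)$ has it as a minor and so is not planar. For $l\ge k$, let $\Gamma_l^+$ be $\Gamma_l(W)$ with the four points added as new vertices, each adjacent to the bricks which contain it. If some $\Gamma_l^+$ has disjoint paths from $a_1$ to $a_2$ and from $b_1$ to $b_2$, their inner vertices form two non-overlapping blocks, and we enlarge these to the required splitting.

Suppose that this never happens, and take the sets $Q_i$ of Theorem \ref{graphs}(ii) for $\Gamma_l^+$. Each brick $\beta$ of level $k$ in $W$ determines the connected set $V_\beta$ of the bricks of level $l$ which it contains. We claim that some $V_\beta$ is contained in some $Q_i$. Otherwise, each $V_\beta$ which meets a set $Q_i$ contains a neighbor of that set. The sets $V_\beta\setminus\bigcup Q_i$ are then nonempty and connected in the planar graph of the theorem, and they are adjacent there whenever the corresponding bricks meet. This makes $\Gamma_k(W)$ a minor of a planar graph, which proves the claim.

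So for every $l$ there are a brick $\beta$ and a set $D_l$ of at most three vertices which meets every path in $\Gamma_l^+$ from $V_\beta$ to a new vertex. Along a subsequence, $\beta$ is constant and the members of $D_l$ converge to the points of a set $D$ with at most three elements. One of the four given points, say $a$, is not in $D$. By Lemma \ref{blocks}(i), there is a path in $W\setminus D$ from $a$ to a point of $\beta$. For large $l$ in the subsequence, its shadow together with the vertex $a$ is a connected set which meets $V_\beta$ and avoids $D_l$. This is a contradiction.
\end{proof}

In a rich block the operation can be repeated.

\begin{Lemma}\label{link}
Let $A$ be a rich block, and let $S',S''$ be disjoint nonempty finite subsets of $A$. There is a splitting with $S'\subset A'$ and $S''\subset A''$.
\end{Lemma}

\begin{proof}
We use induction on the number of points in $S=S'\cup S''$. The case of two points is clear. Suppose that there are at least three, and choose distinct rich points $z_1,z_2\in A^\circ\setminus S$.

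Every finite subset of $A$ lies in a $2$-connected finite graph $H\subset A$. To see this, start with a simple closed curve. To add a point $p\notin H$, take a simple closed curve $C$ through $p$ and a point of $H$. If $C\cap H$ has more than one point, add the component of $C\setminus H$ containing $p$. If $C\cap H=\{y\}$, add $C$ and an arc in $A\setminus\{y\}$ which joins $C$ to $H$ and meets them only in its ends.

Take such a graph with the points of $S\cup\{z_1,z_2\}$ among its vertices, and order its vertices from $z_1$ to $z_2$ by Theorem \ref{graphs}(i). Cut the order just after the third point of $S$. The two induced subgraphs are disjoint continua, and they yield a splitting $A=W\cup O$ with $z_1\in W^\circ$ and $z_2\in O^\circ$, in which $W$ contains three points of $S$ and $O$ contains all the others. Two of the three, say $a_1$ and $a_2$, belong to the same set, which we may take to be $S'$. Let $b$ be the third.

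By Lemma \ref{blocks}(iii), there is a point $o\in(W\cap O)\setminus S$. Lemma \ref{twolink} gives a splitting $W=W'\cup W''$ with $a_1,a_2\in W'$ and $b,o\in W''$. Then $A_1=W''\cup O$ is a rich block containing $S\setminus\{a_1,a_2\}$. Choose $a\in(W'\cap A_1)\setminus S$. By induction, $A_1$ has a splitting whose first part contains $(S'\setminus\{a_1,a_2\})\cup\{a\}$ and whose second part contains $S''$. It remains to add $W'$ to the first part.
\end{proof}

Finally we pass from finite sets to thin sets, and we make both parts rich.

\begin{Prop}\label{split}
Let $A$ be a block, and let $E,F$ be disjoint closed subsets of $A$. Suppose that $E\cup F$ is thin in $A$ and that $A^\circ\setminus(E\cup F)$ contains a rich point. Then $A$ has a splitting into rich blocks $A',A''$ with
\[
A'\cap F=\emptyset,\qquad A''\cap E=\emptyset .
\]
\end{Prop}

\begin{proof}
Choose distinct rich points $z_1,z_2,z_3$ in $A^\circ\setminus(E\cup F)$. Add $z_1$ to $E$ and $z_2$ to $F$. The displayed conditions will then force both blocks to be rich.

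Let $N_E$ and $N_F$ be the unions of the bricks of level $k$ in $A$ which meet $E$ and $F$, respectively. Take $k$ so large that $N_E$ and $N_F$ are disjoint and do not contain $z_3$. The other bricks of level $k$ in $A$ lie in the arcwise connected set $A\setminus(E\cup F)$, so this set contains a continuum $T$ which meets all of them. Choose $l\ge k$ such that the bricks of level $l$ in $A$ which meet $T$ avoid $E\cup F$. The union $A_1$ of these two families of bricks is a block. It avoids $E\cup F$, and it is rich because $z_3\in A_1^\circ$.

The bricks of level $l$ in $A$ which are not in $A_1$ have a union whose components are blocks $C_1,\dots,C_m$. Each $C_i$ meets $A_1$ and lies in one of $N_E$ and $N_F$, and both cases occur. By Lemma \ref{blocks}(iii), we can choose distinct points $a_i\in C_i\cap A_1$. By Lemma \ref{link}, there is a splitting $A_1=A_1'\cup A_1''$ with $a_i\in A_1'$ if $C_i\subset N_E$ and $a_i\in A_1''$ if $C_i\subset N_F$. Add the $C_i$ of the first kind to $A_1'$ and those of the second kind to $A_1''$.
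\end{proof}

\section{Patterns and monotone maps}

\noindent We now arrange rich blocks according to a finite simplicial complex $R$, realized in a Euclidean space. The barycentric coordinate of $p\in|R|$ at a vertex $v$ is written $p_v$, and $\St(v)$ is the closed star of $v$. Since the resulting map will later be glued to a surface, we prescribe some of its values. So let $J\subset X$ be a thin set without rich points, possibly empty, and let $h:J\to|R|$ be a map.

\begin{Dfn}
A {\bf pattern} for $(R,h)$ is a cover of $X$ by non-overlapping rich blocks $A_v$, one for each vertex $v$ of $R$, such that
\begin{itemize}
\item[(P1)] for each $x\in X$, the set $c(x):=\{v\mid x\in A_v\}$ spans a simplex of $R$;
\item[(P2)] $A_u\cap A_v\ne\emptyset$ for every edge $uv$;
\item[(P3)] $h(x)_v>0$ for all $x\in J\cap A_v$.
\end{itemize}
\end{Dfn}

Note that $c(y)\subset c(x)$ for all $y$ near $x$. To {\em bisect} an edge $uv$ is to perform the stellar subdivision at its midpoint $w$. Regarded as sets of vertices, the simplices of the new complex are the old ones which do not contain both $u$ and $v$, and the sets $\sigma\cup\{w\}$, where $\sigma$ does not contain both $u$ and $v$ and $\sigma\cup\{u,v\}\in R$. The new open stars of $u$, $v$ and $w$ are
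\[
\{p_u>p_v\},\qquad\{p_v>p_u\},\qquad\{p_u>0,\ p_v>0\},
\]
and the other open stars are unchanged.

\begin{Lemma}\label{bisect}
Let $(A_t)$ be a pattern for $(R,h)$, and let $R'$ be obtained by bisecting the edge $uv$ at $w$. There are splittings $A_u=A_u'\cup A_u''$ and $A_v=A_v'\cup A_v''$ such that the blocks $A_u'$, $A_v'$ and $A_u''\cup A_v''$, assigned to $u$, $v$ and $w$, form with the remaining $A_t$ a pattern for $(R',h)$.
\end{Lemma}

\begin{proof}
For each neighbor $t\ne v$ of $u$ choose a point $e_t\notin J$ with $c(e_t)=\{u,t\}$. If $uvt$ is a triangle of $R$, choose a second point $f_t$ with the same properties. This is possible by (P2) and Lemma \ref{blocks}(iii). Put
\begin{align*}
E&=\{x\in A_u\mid c(x)\cup\{v\}\notin R\}\cup\{x\in J\cap A_u\mid h(x)_v=0\}\cup\{e_t\}_t,\\
F&=(A_u\cap A_v)\cup\{x\in J\cap A_u\mid h(x)_u\le h(x)_v\}\cup\{f_t\}_t .
\end{align*}
These sets are closed. They lie in the union of $\Fr A_u$ and $J\cap A_u$, so their union is thin in $A_u$ and contains no rich point of $A_u^\circ$.

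We check that they are disjoint. Let $x\in F$. If $x\in J$, then $h(x)_v>0$ by (P3). The coordinates of $h(x)$ at the vertices in $c(x)$ are positive as well, so $c(x)\cup\{v\}\in R$. If $x\notin J$, then $x\in A_v$ or $x=f_t$, and again $c(x)\cup\{v\}\in R$. In neither case is $x$ one of the $e_t$. Hence $x\notin E$.

Proposition \ref{split} splits $A_u$ into rich blocks $A_u'\supset E$ and $A_u''\supset F$ which avoid $F$ and $E$, respectively. Split $A_v$ in the same way, with $u$ and $v$ interchanged. Both $A_u''$ and $A_v''$ contain $A_u\cap A_v$, so their union is a rich block.

Condition (P1) holds because $A_u'\cap A_v'=\emptyset$ and because $c(x)\cup\{u,v\}\in R$ for $x\in A_u''\cup A_v''$. For (P2), the edges $ut$ are witnessed by the points $e_t$, the edges $wt$ by the points $f_t$, and the edge $uw$ by the connectedness of $A_u$. The edges at $v$ are treated alike. Finally, $h(x)_u>h(x)_v$ on $J\cap A_u'$, while both of these coordinates are positive on $J\cap A_u''$. With the corresponding facts for $v$, this is (P3).
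\end{proof}

\begin{Prop}\label{pattern}
If $(A_v)$ is a pattern for $(R,h)$, then $h$ extends to a monotone map $g:X\to|R|$ such that $g(x)\in\bigcup_{v\in c(x)}\St(v)$ for all $x$.
\end{Prop}

\begin{proof}
We may assume that $R$ is not a point. Starting from $R_0=R$, let $R_{k+1}$ be obtained by bisecting a longest edge of $R_k$. A new edge is a half of the bisected edge or a median to it, so it is at most $\sqrt3/2$ times as long. Hence the mesh $\delta_k$ of $R_k$ tends to zero. Lemma \ref{bisect} gives a pattern for each $(R_k,h)$. Let $c_k(x)$ be the corresponding sets of vertices, and let $S_k(x)$ be the union of their closed stars in $R_k$.

In a bisection, closed stars do not grow, and the closed star of $w$ lies in the old closed stars of both $u$ and $v$. So $S_{k+1}(x)\subset S_k(x)$. By (P1), every point of $S_k(x)$ is within $2\delta_k$ of every vertex in $c_k(x)$. We define $g(x)$ to be the unique point of $\bigcap_kS_k(x)$. The map $g$ is continuous because $S_k(y)\subset S_k(x)$ for $y$ near $x$, and it extends $h$ by (P3).

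Let $p\in|R|$. For large $k$, the closed ball in $|R|$ with center $p$ and radius $2\delta_k$ is connected. Let $C_k$ be the union of the blocks of the $k$-th pattern belonging to the vertices of the simplices which meet this ball. By (P2), $C_k$ is a nonempty continuum. It contains $g^{-1}(p)$, and $g(C_k)$ is within $5\delta_k$ of $p$. Thus $C_k$ converges to $g^{-1}(p)$ in the Hausdorff metric, and this fiber is a nonempty continuum.
\end{proof}

\section{The planar part}

\noindent Near a planar point, a Peano continuum without local cut points looks like a sphere with a null family of holes. We will close up the small holes. By a {\em surface} we mean a $2$-manifold with boundary, which may be empty, disconnected or noncompact.

\begin{Prop}\label{planar}
Let $X$ be a Peano continuum without local cut points and let $\eps>0$. There is a monotone $\eps$-map of $X$ onto a Peano continuum without local cut points whose planar points form a surface.
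\end{Prop}

\begin{proof}
Let $Z$ be the set of non-planar points. Call a block $A$ together with an embedding in $\bs^2$ a {\em chart}, and call the components of $\bs^2\setminus A$ its {\em holes}. Every planar point is interior to a chart. By Theorem \ref{classical}(iii), the closed holes form a null family of discs. They are disjoint. Indeed, an arc passing from one hole to another through a common boundary point would meet $A$ in that point only. It would have points of $A$ on both sides arbitrarily near that point, which would then be a local cut point of $A$.

Call a simple closed curve $C\subset X$ a {\em rim} if $U\setminus C$ is connected for every connected open set $U\supset C$. We claim that a simple closed curve $C$ in the interior of a chart $A$ is a rim if and only if it bounds a hole. If $C$ is a rim, then $A^\circ\setminus C$ lies on one side of $C$ in $\bs^2$, and the other side is a hole. Conversely, collapsing all closed holes gives a monotone map of $A$ onto a sphere, by Theorem \ref{classical}(iv). If $C$ bounds a hole, it is a fiber of this map. The preimages of small discs are then arbitrarily small neighborhoods $N$ of $C$ with $N\setminus C$ connected. If $U\supset N$ is connected and open, every component of $U\setminus C$ meets $N\setminus C$, so there is only one.

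Let $\omega(x)$ be the supremum of the $t\le\eps$ for which the ball $B(x,t)$ lies in the interior of a chart, with $\omega=0$ on $Z$. This function is $1$-Lipschitz, and it is positive outside $Z$. By Theorem \ref{classical}(ii), applied to small blocks, every neighborhood of a point of $Z$ contains a Kuratowski graph. If $Z\ne\emptyset$, choose Kuratowski graphs $\Theta_1,\Theta_2,\dots$ such that $\Theta_j$ is within $1/j$ of $Z$ and every neighborhood of every point of $Z$ contains one of them. Let $\eps_j>0$ be the least distance between disjoint edges of $\Theta_j$. Let $\ch$ be the family of all rims $C$ such that
\[
\diam C<\omega(x)/3\ \text{ for all }x\in C,\qquad
\diam C<\eps_j\ \text{ if }C\cap\Theta_j\ne\emptyset .
\]

Two members of $\ch$ which meet lie in the interior of one chart, so they are equal. The family is also null. Otherwise there would be distinct members of diameter at least $\delta>0$ accumulating at a point $x$ with $\omega(x)\ge3\delta$. Infinitely many of them would lie in $B(x,\omega(x)/2)$ and bound holes of a single chart, which is impossible.

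Let $q:X\to X'$ collapse the members of $\ch$. It is a monotone $\eps$-map onto a Peano continuum. No fiber separates a connected open set containing it, so $X'$ has no local cut points. Disjoint edges of $\Theta_j$ have disjoint images, so the points of $q(Z)$ are non-planar by Theorem \ref{classical}(v).

Now let $x\notin Z$. Take a chart $A$ whose interior contains $B(x,2\omega(x)/3)$. On this ball $\omega\ge\omega(x)/3$, and the ball meets only finitely many $\Theta_j$. Hence, of the holes whose boundaries meet $B(x,\omega(x)/2)$, all but finitely many are bounded by members of $\ch$. Let $O$ be the union of the fibers of $q$ contained in $B(x,\omega(x)/2)$. It is an open set containing $x$. Let $q'$ be the map which collapses in $\bs^2$ the closed holes bounded by members of $\ch$. Its range is a sphere, and $q'(A)$ is that sphere with the remaining holes removed. The set $O$ is saturated for both $q$ and $q'|_A$, with the same fibers, so $q(O)$ is homeomorphic to the open subset $q'(O)$ of $q'(A)$. The remaining closed holes form a null family of disjoint discs, and only finitely many of them meet $q'(O)$. By the Schoenflies theorem, $q(O)$ is a surface.
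\end{proof}

The map just constructed may raise the dimension from one to two. For this reason the next section works with the order of a single cover.

\section{Monotone maps onto polyhedra}

\noindent We will map $X$ into the nerve of a cover. Near the rich points the map comes from a pattern, and on the surface which remains it is piecewise linear. The components of its fibers will be the points of the required polyhedron.

\begin{Prop}\label{nerve}
Let $X$ be a Peano continuum without local cut points whose planar points form a surface $M$, and let $\cu$ be a finite open cover of order at most $n+1$. There is a monotone map of $X$ onto a polyhedron of dimension at most $n$ such that each fiber is covered by the members of $\cu$ which meet one fixed member.
\end{Prop}

\begin{proof}
{\em Step 1: the nerve.} At a sufficiently high level, assign each brick to a member of $\cu$ which contains it. For each member, take the components of the union of the bricks assigned to it. We obtain non-overlapping blocks $V_1,\dots,V_m$ which form a cover of order at most $n+1$. Choose $\lambda>0$ such that the open $\lambda$-neighborhoods $U_i$ of the $V_i$ still refine $\cu$ and have the same nerve $N$. Thus $\dim N\le n$. We realize $N$ in $\br^m$, with the standard basis vectors as vertices.

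\smallskip
{\em Step 2: cutting off a surface.} Let $Z=X\setminus M$, and number the blocks so that $V_i\cap Z$ is uncountable exactly for $i\le r$. Put $V=V_1\cup\dots\cup V_r$. Since $Z\setminus V$ is countable, there is a $\theta>0$ with $2^{r+3}\theta<\lambda$ such that no point of $Z$ has distance exactly $\theta$ from $V$. Let $D_0$ be the closed $\theta$-neighborhood of $V$, which is empty if $r=0$. The set $Z\setminus D_0$ is compact and countable. It can therefore be covered by the interiors of compact sets $D_1,\dots,D_k$ of diameter less than $\theta$, with $D_0,\dots,D_k$ disjoint. All the frontiers $\Fr D_j$ are compact subsets of $M$.

Triangulate $M$. Let $B_j$ be the union of $D_j$ and the second derived neighborhood of the subcomplex formed by the triangles which meet $D_j$. Then $B_j\cap M$ is a surface, being a regular neighborhood. The set $B_j\setminus D_j$ lies in the finitely many triangles which meet $\Fr D_j$ or touch such a triangle. If the triangulation is fine enough there, the compact sets $B_j$ are disjoint, and each point of $B_j$ is joined to $D_j$ by a path in $B_j$ of diameter less than $\theta$. Put
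\[
B=B_0\cup\dots\cup B_k,\qquad\Sigma=\overline{X\setminus B},\qquad J=B\cap\Sigma .
\]
Then $\Sigma$ is a polyhedron, and $J$ is a subpolyhedron contained in the manifold boundary of $B\cap M$. The points of $B\setminus J$ are interior to $B$, and the points of $J$ have half-disc neighborhoods in $B$. So $B$ has finitely many components. By Lemma \ref{local}, each component $Y$ is a Peano continuum without local cut points, in which $J\cap Y$ is a thin set of planar points.

\smallskip
{\em Step 3: the blocks of the patterns.} Choose distinct rich points $z_i\in V_i$ for $i\le r$. By Lemma \ref{blocks}(ii), there are continua $T_i\subset V_i^\circ\cup\{z_i\}$ containing $z_i$ such that every point of $V_i$ is within $\theta$ of $T_i$. These continua are disjoint. Since $\rho$ is geodesic, every point of $B_0$ is joined to $\bigcup T_i$ by a path in $B_0$ of diameter at most $3\theta$.

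In each component $Y$ of $B_0$, fix a sequence of brick partitions of $Y$. Apply Lemma \ref{growth}, with the restriction of $\rho$, to the continua $T_i\subset Y$ and the bricks of a high level. We obtain a cover of $Y$ by non-overlapping blocks $W_i$, with $z_i$ interior to $W_i$ and with $W_i$ within $3\cdot2^{r+1}\theta<\lambda$ of $T_i$. Thus $W_i\subset U_i$. The point $z_i$ is interior to $B_0$, so it is rich in $Y$, and $W_i$ is a rich block. The nerve $R_Y$ of this cover is a subcomplex of $N$, and (P1) and (P2) hold for it.

For $j\ge1$ we have $\diam B_j\le3\theta<\lambda$, so $B_j\subset U_{i(j)}$ for some $i(j)$. For each component $Y$ of $B_j$, let $R_Y$ be the single vertex $i(j)$.

\smallskip
{\em Step 4: the map into the nerve.} Triangulate $\Sigma$, with $J$ as a subcomplex and with simplices of diameter less than $\mu$. We define $h$ at a vertex $a$ as follows. If $a\in J\cap B_0$, then $h(a)$ is the barycenter of $\{i\le r\mid\rho(a,W_i)\le\mu\}$. If $a\in J\cap B_j$ with $j\ge1$, then $h(a)=i(j)$. Otherwise $h(a)$ is any $i$ with $a\in V_i$. Extend $h$ affinely over the simplices to a map into $\br^m$.

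Let $\mu$ be small. Then $h(x)_i>0$ implies $x\in U_i$, so $h$ maps $\Sigma$ into $|N|$. Let $Y$ be a component of $B_0$ and let $x\in J\cap Y$. Then $h(x)_i>0$ if $x\in W_i$, and $h(x)_i=0$ if $\rho(x,W_i)>2\mu$. The closed $2\mu$-neighborhoods of the $W_i$ have the same nerve as the $W_i$, so $h(J\cap Y)\subset|R_Y|$. Hence the $W_i\subset Y$ form a pattern for $(R_Y,h|_{J\cap Y})$, and Proposition \ref{pattern} extends $h|_{J\cap Y}$ to a monotone map $g_Y:Y\to|R_Y|$. For the other components $Y$ of $B$, let $g_Y$ be the constant map onto $R_Y$. The maps $h$ and $g_Y$ together define a map
\[
G:X\to|N| .
\]
Suppose that $G(x)=p$ and $p_t>0$. Then either $x\in U_t$, or $x\in W_i\subset U_i$ for some $i$ with $p\in\St(i)$, in which case $U_i$ meets $U_t$. So the fibers of $G$ are as small as required.

\smallskip
{\em Step 5: the polyhedron.} Let $K$ be the space of components of fibers of $G$. It is compact and metrizable, the quotient map $f:X\to K$ is monotone, and $G=\ell\circ f$ for a map $\ell$ \cite[Ch.~VIII]{Wh}. We show that $K$ is a polyhedron of dimension at most $n$.

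Subdivide $\Sigma$ and $N$ so that $h$ becomes simplicial. Let $\tau$ be a simplex of the subdivided nerve, with relative interior $\dot\tau$. The {\em pieces} over $\tau$ are the simplices of $\Sigma$ which $h$ maps onto $\tau$, and the sets $g_Y^{-1}(\tau)$ with $\tau\subset|R_Y|$. They cover $G^{-1}(\dot\tau)$, and $G$ maps each of them monotonically onto $\tau$. Call two pieces {\em linked} if they have a common point $x$ over $\dot\tau$. If the pieces are distinct, then $x\in\Sigma$, and the smallest simplex containing $x$ lies in both pieces and is mapped onto $\tau$. So linked pieces meet over every point of $\tau$.

Let $Q$ be the union of a class of the equivalence relation generated by linking. Then $G$ maps $Q$ monotonically onto $\tau$, so $\ell$ maps $f(Q)$ homeomorphically onto $\tau$. For $p\in\dot\tau$, the finitely many sets $Q\cap G^{-1}(p)$ are the components of $G^{-1}(p)$. Hence the open cells $f(Q\cap G^{-1}(\dot\tau))$, for all $\tau$ and $Q$, form a finite partition of $K$. If $\tau'$ is a face of $\tau$, then $Q\cap G^{-1}(\dot\tau')$ is connected, so it lies in a single class over $\tau'$, and its image is a single open cell. Thus $K$ is a finite regular cell complex of dimension at most $n$, and such a complex is triangulated by its barycentric subdivision.
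\end{proof}

\begin{Thm}\label{monotone}
Let $X$ be a Peano continuum without local cut points, with $\dim X\le n$. For every $\eps>0$ there is a monotone $\eps$-map of $X$ onto a polyhedron of dimension at most $n$.
\end{Thm}

\begin{proof}
Take a finite open cover $\cu$ of order at most $n+1$ and mesh less than $\eps/3$. By Proposition \ref{planar}, there is a monotone map $q:X\to X'$ as described there, each fiber of which lies in a member of $\cu$. The sets $\{y\mid q^{-1}(y)\subset U\}$, $U\in\cu$, form an open cover of $X'$ of order at most $n+1$. Let $f$ be the map which Proposition \ref{nerve} gives for this cover. Then $f\circ q$ is a monotone $\eps$-map.
\end{proof}

\begin{rem}
By taking preimages of open stars, we obtain arbitrarily fine open covers of $X$ of order at most $n+1$ in which all intersections of members are connected. Without the bound on the order, such covers were constructed for all Peano continua by Bing and Floyd \cite{BF}.
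\end{rem}

\section{The dimension of a geodesic metric}

\noindent A metric on a polyhedron pulls back under a monotone map only to a pseudometric. We therefore work in a space of pseudometrics and use Baire's theorem. Until Theorem \ref{main}, $X$ is an arbitrary Peano continuum.

\begin{Dfn}
Let $\cl(X)$ be the set of continuous pseudometrics $d$ on $X$ such that, for all $x,y\in X$,
\begin{itemize}
\item[(i)] there is a point $z$ with $d(x,z)=d(z,y)=d(x,y)/2$;
\item[(ii)] some continuum of $d$-diameter $d(x,y)$ contains $x$ and $y$.
\end{itemize}
We give $\cl(X)$ the topology of uniform convergence.
\end{Dfn}

Both conditions pass to uniform limits, because $X$ and its space of subcontinua are compact. So $\cl(X)$ is a complete metric space. The metrics in it are exactly the geodesic metrics on $X$. For any $d\in\cl(X)$, the associated metric space $X_d$ is compact and has midpoints, so it is geodesic, and the quotient map $\pi:X\to X_d$ is monotone by (ii).

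We will transfer $d$ to a polyhedron by copying a finite network of curves into the polyhedron and making everything else close to that network. Ferry and Okun \cite{FO} used this idea to approximate length metrics on manifolds by Riemannian ones. The existence of the network is standard.

\begin{Lemma}\label{network}
Let $S$ be a finite subset of a compact geodesic space, with every point within $\eta$ of $S$. The space contains a finite connected graph $H$ without loops or multiple edges, whose vertices include $S$, whose edges are geodesic segments of length at most $\eta$, and whose path metric satisfies $d_H\le d+8\eta$.
\end{Lemma}

\begin{proof}
Given a finite graph with geodesic edges, any two points can be joined by a geodesic whose union with the graph is again a finite graph. Start with any geodesic and treat the edges one at a time. At each stage the geodesic consists of finitely many arcs, each of which either lies in the graph or has its interior disjoint from the edges already treated. In each arc of the second kind which meets the next edge, replace the part between the first and the last common point by the corresponding segment of that edge. The length does not change.

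In this way join all pairs of points of $S$. Then mark finitely many points on these geodesics, at spacing at most $\eta$, and join each marked point to $S$ by a geodesic of length at most $\eta$. Every point of the resulting graph $H$ is within $2\eta$ of $S$ in the metric $d_H$, and $d_H=d$ on $S$. Hence $d_H\le d+8\eta$. It remains to subdivide the edges.
\end{proof}

\begin{Prop}\label{transfer}
Let $d\in\cl(X)$ and $\eta>0$. There is an $\eps>0$ with the following property. If $f$ is a monotone $\eps$-map of $X$ onto a polyhedron $K$ of dimension at most $n$, then $K$ has a geodesic metric $d_K$ with $\nu_{d_K}(\delta)=O(\delta^{-n})$ as $\delta\to0$ and
\[
|d_K(f(x),f(y))-d(x,y)|\le51\eta\qquad\text{for all }x,y\in X.
\]
\end{Prop}

\begin{proof}
Let $b_1,\dots,b_r$ be the bricks of a level at which all have $d$-diameter at most $\eta$, and choose $x_i\in b_i^\circ$. Let $H\subset X_d$ be the graph which Lemma \ref{network} gives for the points $\pi(x_i)$. Choose $\theta>0$ such that $\rho(x,y)\le2^{r+1}\theta$ implies $d(x,y)\le\eta$. Choose continua $T_i\subset b_i^\circ$ containing $x_i$ such that every point of $b_i$ is within $\rho$-distance $\theta$ of $T_i$. Let $\eps$ be so small that every finite closed cover of mesh less than $\eps$ has members of $d$-diameter at most $\eta$, and satisfies the conclusions of Lemma \ref{shadow} for $H$ and of Lemma \ref{growth} for the $T_i$.

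Given $f$, triangulate $K\subset\br^m$. For a vertex $a$, let $C_a$ be the preimage of the closed star of $a$ in the barycentric subdivision. If the triangulation is fine, the cover $(C_a)$ has mesh less than $\eps$. Its graph is the $1$-skeleton of $K$. So the two lemmas provide disjoint connected sets $M_s$ of vertices of $K$, and a partition of all the vertices into connected sets $L_i$. The set $\pi(C_a)$ is within $2\eta$ of $s$ if $a\in M_s$, and within $2\eta$ of $\pi(x_i)$ if $a\in L_i$.

The set $L_i$ meets $M_{\pi(x_i)}$. Hence each component of $L_i\setminus\bigcup_sM_s$ is adjacent to a vertex of $L_i$ which lies in some $M_s$, and we add the component to that $M_s$. Every vertex $a$ of $K$ now belongs to the class of a vertex $s(a)$ of $H$. The classes are connected, the classes of adjacent vertices of $H$ are adjacent, and $\pi(C_a)$ is within $6\eta$ of $s(a)$. If $a$ is a vertex of a simplex containing $f(x)$, then $x$ lies in a member of the cover which meets $C_a$. Therefore
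\begin{equation}\label{near}
d(\pi(x),s(a))\le7\eta .
\end{equation}

Embed $X_d$ isometrically in a Banach space $\mathcal E$. Let $\Phi:K\to\mathcal E$ be affine on simplices with $\Phi(a)=s(a)$. By \eqref{near}, $\|\Phi(f(x))-\pi(x)\|\le7\eta$. For $t>0$, let $d_t$ be the length metric on $K$ induced by the piecewise linear embedding $p\mapsto(\Phi(p),tp)$ in $\mathcal E\oplus\br^m$, with the sum of the two norms. It is a geodesic metric. On each simplex it is bounded by a multiple of the Euclidean metric, so $\nu_{d_t}(\delta)=O(\delta^{-n})$. Clearly
\[
d_t(f(x),f(y))\ge d(x,y)-14\eta .
\]

For the other inequality, join $f(x)$ and $f(y)$ by straight segments to vertices $a$ and $a'$ of simplices containing them. The image of each segment under $\Phi$ has length at most $14\eta$. Next follow a shortest path in $H$ from $s(a)$ to $s(a')$. There is an edge path in $K$ from $a$ to $a'$ which runs through the corresponding classes in order. Since $\Phi$ is constant on edges within a class, the image of this path has length
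\[
d_H(s(a),s(a'))\le d(s(a),s(a'))+8\eta\le d(x,y)+22\eta .
\]
Only finitely many edge paths are needed, so the Euclidean lengths of all the paths used are bounded by a constant $\Lambda$. Thus $d_t(f(x),f(y))\le d(x,y)+50\eta+t\Lambda$, and we take $d_K=d_t$ with $t\Lambda\le\eta$.
\end{proof}

\begin{Prop}\label{baire}
Suppose that for every $\eps>0$ there is a monotone $\eps$-map of $X$ onto a polyhedron of dimension at most $n$. Then the set of geodesic metrics with $\underline{\dim}_B(X,d)\le n$ contains a dense $G_\delta$ subset of $\cl(X)$.
\end{Prop}

\begin{proof}
Let $\co_k$ be the set of $d\in\cl(X)$ such that $d(x,y)>0$ whenever $\rho(x,y)\ge1/k$, and such that $\nu_d(\delta)\le\delta^{-n-1/k}$ for some $\delta<1/k$. By compactness, $\co_k$ is open. Given $d$ and $\eta$, apply Proposition \ref{transfer} to a map $f$ which is also a $(1/k)$-map. The pseudometric $d_K(f(x),f(y))$ belongs to $\cl(X)$, because $f$ is onto and the preimage of a geodesic is a continuum. It belongs to $\co_k$ and is within $51\eta$ of $d$. So $\co_k$ is dense. By Baire's theorem $\bigcap_k\co_k$ is dense, and its elements are metrics of lower box dimension at most $n$.
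\end{proof}

\begin{Thm}\label{main}
Let $X$ be a finite-dimensional Peano continuum without local cut points. There is a geodesic metric $d$ on $X$ with
\[
\dim_H(X,d)=\underline{\dim}_B(X,d)=\dim X .
\]
The set of such metrics contains a dense $G_\delta$ subset of the space of all geodesic metrics on $X$, with the topology of uniform convergence.
\end{Thm}

\begin{proof}
Combine Theorem \ref{monotone}, Proposition \ref{baire} and \eqref{dims}.
\end{proof}

\section{A curve with local cut points}

\noindent We now show that a countable set of local cut points can make the conclusion fail completely. The space is a Cantor set of arcs pinched together at a dense set of heights, in the manner of Laakso's spaces \cite{La}. The estimate averages over these arcs, as in Pansu's lower bound for conformal dimension \cite{Pa}.

Let $\Omega=\{0,1\}^{\mathbb N}$. For a finite word $w$ of length $|w|\ge0$, let $[w]$ be the set of sequences beginning with $w$. Fix distinct numbers $t_0,t_1,\dots$ which are dense in $(0,1)$. The sets $[w]\times\{t_{|w|}\}$ form a null family of disjoint closed subsets of $\Omega\times[0,1]$. Let $X_*$ be obtained by collapsing each of them to a point $p_w$, and let $\alpha_\xi$ be the image of $\{\xi\}\times[0,1]$. The points $p_w$ are dense in $X_*$.

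\begin{Thm}\label{example}
The space $X_*$ is a one-dimensional Peano continuum which embeds in the plane, and all its local cut points are among the points $p_w$. For every geodesic metric $d$ on it, $\dim_H(X_*,d)=\infty$.
\end{Thm}

\begin{proof}
If a closed interval $I$ contains some $t_k$ with $k\le|w|$, the image of $[w]\times I$ is a union of arcs through a common point. This applies to $X_*$ itself, and $X_*$ has finite covers by arbitrarily small sets of this kind. So it is a Peano continuum. A point $x$ other than the $p_w$ has arbitrarily small neighborhoods of this kind. In each of them, the arcs which avoid $x$ have a dense connected union. By Lemma \ref{local}, $x$ is not a local cut point.

The projection onto $[0,1]$ has zero-dimensional fibers, so $\dim X_*=1$ by Hurewicz's theorem on dimension-lowering maps \cite[Ch.~VI]{HW}. To embed $X_*$ in the plane, realize $\Omega$ as the middle thirds Cantor set, collapse the convex hulls of the sets $[w]\times\{t_{|w|}\}$, and use Theorem \ref{classical}(iv).

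Let $d$ be a geodesic metric. The images of $\Omega\times\{0\}$ and $\Omega\times\{1\}$ have distance $\gamma>0$, so $\diam\alpha_\xi\ge\gamma$ for all $\xi$. Take a finite cover by open balls $B_i$ of radii $r_i$. Let $w(i)$ be a shortest word with $p_{w(i)}\in B_i$. The first $k$ digits of $\xi$ give a well defined and locally constant function on the complement of $\{p_w\mid|w|<k\}$. Since $B_i$ is connected, it follows that $\alpha_\xi$ meets $B_i$ only if $\xi\in[w(i)]$.

Let $r_w$ be the largest $r_i$ with $w(i)=w$, or zero if there is none. The balls with $w(i)=w$ all contain $p_w$, so their union is an open set of diameter at most $4r_w$. The arc $\alpha_\xi$ is covered by those unions for which $\xi\in[w]$. Hence
\[
\gamma\le4\sum_{w:\ \xi\in[w]}r_w\qquad\text{for every }\xi\in\Omega .
\]
Integrate with respect to the probability measure which gives $[w]$ the mass $2^{-|w|}$. For $s>1$ and $1/s+1/s'=1$, H\"older's inequality yields
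\[
\gamma\le4\sum_w2^{-|w|}r_w
\le4\Big(\sum_ir_i^s\Big)^{1/s}\Big(\sum_{k=0}^\infty2^{k(1-s')}\Big)^{1/s'} .
\]
The last series converges. So $\sum_ir_i^s$ has a positive lower bound which does not depend on the cover, and $\dim_H(X_*,d)\ge s$ for every $s>1$.
\end{proof}

\begin{rem}
By Proposition \ref{baire}, Theorem \ref{monotone} also fails for $X_*$, even if polyhedra of any fixed higher dimension are allowed.
\end{rem}

\section{Concluding remarks}

\noindent The following questions are not answered by the results above.

\begin{itemize}
\item[(i)] Can the lower box dimension in Theorem \ref{main} be replaced, in the existence statement, by the upper box dimension or the Assouad dimension?
\item[(ii)] For an arbitrary Peano continuum, can the infimum of the Hausdorff dimensions of its geodesic metrics be computed from the covering dimension and the arrangement of the local cut points?
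\item[(iii)] Which Peano continua with local cut points satisfy the conclusion of Theorem \ref{monotone}?
\end{itemize}

Concerning (i), the category argument controls the covering numbers only along a sequence of scales. To control all scales one would have to relate each polyhedron to the preceding one.

One cannot ask in addition that the $n$-dimensional Hausdorff measure be finite. The Sierpi\'nski carpet, for example, contains uncountably many disjoint arcs, so its one-dimensional Hausdorff measure is not $\sigma$-finite in any metric. On the other hand, let $\varphi$ be a gauge function with $\varphi(\delta)=o(\delta^n)$. If the second condition defining $\co_k$ is replaced by $\nu_d(\delta)\varphi(2\delta)<1/k$, the proof of Proposition \ref{baire} gives a dense set of geodesic metrics in which the continuum of Theorem \ref{main}, of dimension $n$, has Hausdorff $\varphi$-measure zero.

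\end{document}
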